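\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bf A short proof of the weak law for stabilizing functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a sandwich argument, we give a short proof of the Penrose--Yukich
law of large numbers for stabilizing functionals of an i.i.d.\ sample
with an arbitrary density. The proof involves no Poissonization, no
coupling to a Poisson process, and no joint limit for the
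contributions of two points. It treats convergence in every $L^q$,
$1\le q<\infty$, at once, and shows that bounded stabilizing
functionals obey a strong law with no further hypothesis.
\end{abstract}

\section{Introduction}

Many statistics of a random Euclidean point set are sums, over the
points, of a score determined mostly by the nearby points. Examples
are the length of the minimal spanning tree, the number of components
of a nearest neighbors graph, and the number of balls accepted in a
sequential packing. The objective method of Aldous and Steele
\cite{AS} expresses the limit of such a sum through the score of one
point in an infinite Poisson process. Penrose and Yukich
(\cite{PY}, Theorem 2.1) turned this principle into the following
general law of large numbers (LLN), whose terms are defined in
Section~\ref{secterm}.

\begin{theo}\label{thPY}
Let $\X_n=\{X_1,\dots,X_n\}$ be an i.i.d.\ sample with density $f$ on
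$\R^d$, and let $q\in\{1,2\}$. Let $\xi\ge0$ be a translation
invariant score which stabilizes almost surely on every homogeneous
Poisson process $\Po_\tau$. If the variables
$\xi(n^{1/d}X_1;n^{1/d}\X_n)$ are bounded in $L^p$ for some $p>q$, then
\[
\frac1n\sum_{i=1}^n\xi(n^{1/d}X_i;n^{1/d}\X_n)\to
\int_{\R^d}E[\xi_\infty(\Po_{f(x)})]f(x)\,dx\quad\mbox{in }L^q.
\]
\end{theo}

The proof in \cite{PY} finds the mean by coupling the sample to an
inhomogeneous Poisson process, and that process to a Cox process. To
find the second moment it builds a further coupling, splicing two
Poisson processes along a hyperplane so that the scores of two sample
points have independent limits. Penrose \cite{P07} extends the theorem
to random measures, assuming a finite radius of stabilization. His
argument is organized around weak convergence of point processes, but
still rests on a two-point coupling (\cite{P07}, Lemma 3.2). See
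\cite{Y} for a survey.

For particular statistics there are more direct methods. In Chapter 3
of \cite{Pbk}, component counts of random geometric graphs are handled
by computing the mean at Lebesgue points of $f$ and applying a
martingale inequality; an elementary treatment of simplex counts is
in \cite{GTT}. The obstacle to using martingales in general is that
stabilization gives no bound on the change in the sum when one point
is moved. The general strong law in \cite{P07} (Theorem 2.2) takes
such bounds as additional hypotheses.

The purpose of this paper is to remove that obstacle and so prove
Theorem~\ref{thPY} directly. We squeeze the truncated score between
two scores which look only at a fixed window, and which take a
constant value whenever the window holds $K$ or more other points.
This one cutoff does three jobs. It turns the mean into a finite
binomial sum. It bounds deterministically the effect of moving a
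point. Finally, for $n>K$, an uncrowded window must leave some sample
point outside, which is what the definition of stabilization needs
for the squeeze to be valid.

The individual tools are not new. The calculation of the mean and the
use of martingales follow the pattern of \cite{Pbk} just described.
The concentration estimate is the Azuma--Hoeffding method of bounded
differences (see \cite{McD}), whose short proof we include. Discarding
vertices of high degree before using that method is a familiar device
for sparse random graphs; see \cite{Kh} for a recent instance. The
upper and lower envelopes of $\xi$, and the final removal of the
truncation, are as in \cite{PY}. Our contribution is the observation
that these tools yield the whole theorem without either coupling.
Beyond basic measure-theoretic probability, the proofs in
Section~\ref{secpfs} quote only Lebesgue's differentiation theorem.

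\section{Main Results}

\subsection{Terminology}\label{secterm}

We use the definitions of \cite{PY}. Let $B(x;r)$ be the closed
Euclidean ball with center $x$ and radius $r$, let $\0$ be the origin
of $\R^d$, and write $a\wedge b:=\min(a,b)$ and $\N:=\{1,2,\dots\}$.

A {\em score} is a measurable function $\xi(x;\X)\in[0,\infty)$ of a
locally finite set $\X\subset\R^d$ and a point $x\in\X$. Throughout,
$\xi$ is translation invariant: $\xi(x+y;\X+y)=\xi(x;\X)$ for all
$y\in\R^d$. We abbreviate $\xi(\0;\cS\cup\{\0\})$ to $\xi(\cS)$.

For locally finite $\cS$ and $m\in\N$, the upper envelope of $\xi$ is
\[
\overline\xi(\cS;m):=\sup_{k\in\N}\
\esssup_{y_1,\dots,y_k\notin B(\0;m)}
\xi\big((\cS\cap B(\0;m))\cup\{y_1,\dots,y_k\}\big),
\]
where the essential supremum refers to Lebesgue measure on $\R^{dk}$.
The lower envelope $\underline\xi(\cS;m)$ is defined with infima in
place of both suprema. The envelopes depend only on $\cS\cap B(\0;m)$.
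They are measurable by Fubini's theorem, since an essential supremum
exceeds $s$ exactly when the function exceeds $s$ on a set of positive
measure, and similarly for infima. Put
$\xi_\infty(\cS):=\limsup_{m\to\infty}\overline\xi(\cS;m)\in[0,\infty]$.
The score {\em stabilizes} on $\cS$ if
\begin{equation}\label{stab}
\lim_{m\to\infty}\underline\xi(\cS;m)
=\lim_{m\to\infty}\overline\xi(\cS;m)=\xi_\infty(\cS).
\end{equation}

Let $X_1,X_2,\dots$ be i.i.d.\ with an arbitrary density $f$ on
$\R^d$. Set $\X_n:=\{X_1,\dots,X_n\}$ and
\[
\xi_{n,i}:=\xi(n^{1/d}X_i;n^{1/d}\X_n),\qquad 1\le i\le n.
\]
Let $\Po_1$ be a Poisson process of unit intensity on $\R^d$, so that
$\Po_\tau:=\tau^{-1/d}\Po_1$ has intensity $\tau\in(0,\infty)$.
Integrals against $f(x)\,dx$ are taken over $\{f>0\}$. We call $\xi$
{\em $f$-stabilizing} if, for almost every $x$ with $f(x)>0$, it
stabilizes almost surely on $\Po_{f(x)}$.

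\subsection{General LLN results}

The first result contains Theorem~\ref{thPY}, along with the
extensions to larger $q$ and to $f$-stabilizing scores indicated in
\cite{PY}.

\begin{theo}\label{thweak} (General LLN)
Let $1\le q<p<\infty$. Suppose that $\xi$ is $f$-stabilizing and
\begin{equation}\label{mom}
M:=\sup_{n\in\N}E[\xi_{n,1}^p]<\infty.
\end{equation}
Then $\mu:=\int E[\xi_\infty(\Po_{f(x)})]f(x)\,dx$ is finite, and as
$n\to\infty$,
\[
\frac1n\sum_{i=1}^n\xi_{n,i}\to\mu\quad\mbox{in }L^q.
\]
\end{theo}

We deduce it from a strong law which needs no moment condition.

\begin{theo}\label{thstrong}
Suppose that $\xi$ is $f$-stabilizing. For each $t\in(0,\infty)$, as
$n\to\infty$,
\[
\frac1n\sum_{i=1}^n(\xi_{n,i}\wedge t)\to
\mu_t:=\int E[\xi_\infty(\Po_{f(x)})\wedge t]f(x)\,dx\quad\mbox{a.s.}
\]
In particular, if $\xi$ is bounded then $n^{-1}\sum_i\xi_{n,i}\to\mu$
almost surely.
\end{theo}

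{\em Remarks.}

(a) We do not know of an earlier statement of Theorem~\ref{thstrong}
in this generality. Letting $t\to\infty$ through the integers shows
that $\liminf_n n^{-1}\sum_i\xi_{n,i}\ge\mu$ almost surely for every
$f$-stabilizing score. The corresponding bound on expectations is
noted in \cite{PY}.

(b) Both theorems hold when the points carry i.i.d.\ marks independent
of their positions. The origin then receives an independent mark too,
and the essential bounds over each added point refer to the product of
Lebesgue measure and the mark distribution. The changes to the proof
are listed at the end of Section~\ref{secpfs}.

\subsection{Applications}

Theorem~\ref{thweak} and Remark (b) can replace the general LLN in
every application in \cite{PY}. When the score is bounded,
Theorem~\ref{thstrong} adds almost sure convergence. Here are two
examples, valid for every density $f$, for which we take the
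verification of stabilization from \cite{PY}.

\medskip
(a) {\em Components of graphs.} Let $G$ be the $k$-nearest neighbors
graph or the sphere of influence graph, and let $1/\xi(x;\X)$ be the
number of vertices in the component of $x$ in $G(\X)$. This score is
at most $1$ and stabilizes almost surely on every $\Po_\tau$. Hence
the number of components of $G(\X_n)$, divided by $n$, converges
almost surely. By scale invariance the limit is
$E[\xi_\infty(\Po_1)]$.

\medskip
(b) {\em Packing processes.} Balls of volume $1/n$ are centered at the
points of $\X_n$ and examined in the order given by independent
uniform marks. A ball is accepted if it meets no ball accepted before
it. After rescaling, the indicator of acceptance is a marked score
which stabilizes almost surely on every $\Po_\tau$. Hence the
proportion of accepted balls converges almost surely to $\mu$.

\section{Proofs}\label{secpfs}

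Let $\Y_{n,i}:=\{n^{1/d}(X_j-X_i):j\le n,\ j\ne i\}$ be the rest of
the rescaled sample as seen from its $i$th point, so that
$\xi_{n,i}=\xi(\Y_{n,i})$. For a measurable function $g\ge0$ of
locally finite sets, put
\[
A_n(g):=\frac1n\sum_{i=1}^n g(\Y_{n,i}),\qquad
\nu(g):=\int E[g(\Po_{f(x)})]f(x)\,dx.
\]
Thus $\nu$ is a probability measure, and for an $f$-stabilizing score
(\ref{stab}) holds for $\nu$-almost every $\cS$.

\begin{lemm}\label{lem}
Let $m,K\in\N$, $t\in(0,\infty)$ and $Q:=[-m,m]^d$. Suppose that $g$
is measurable with values in $[0,t]$, that $g(\cS)=g(\cS\cap Q)$ for
all $\cS$, and that $g(\cS)=0$ whenever $\card(\cS\cap Q)\ge K$. Then
$A_n(g)\to\nu(g)$ almost surely.
\end{lemm}

{\em Proof.} We first find the mean. Given $X_1=x$, the $n-1$ points
of $\Y_{n,1}$ are i.i.d.\ with density $f_n/n$, where
$f_n(y):=f(x+n^{-1/d}y)$. Sorting by the number of them in $Q$, we see
that for $n>K$ the conditional mean $E[g(\Y_{n,1})\mid X_1=x]$ equals
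\begin{equation}\label{binom}
\sum_{k=0}^{K-1}\binom{n-1}{k}\frac1{n^k}
\Big(1-\frac1n\int_Qf_n\Big)^{n-1-k}
\int_{Q^k}g(\{y_1,\dots,y_k\})\prod_{j=1}^kf_n(y_j)\,dy,
\end{equation}
the last integral being $g(\emptyset)$ when $k=0$. By Lebesgue's
differentiation theorem, almost every $x$ satisfies
$r^{-d}\int_{B(x;r)}|f(z)-f(x)|\,dz\to0$ as $r\downarrow0$. For such
$x$, the function $f_n$ tends to the constant $f(x)$ in $L^1(Q)$.
Replacing one factor at a time, $\prod_jf_n(y_j)\to f(x)^k$ in
$L^1(Q^k)$. Since $g$ is bounded, (\ref{binom}) converges term by term
to
\[
\sum_{k=0}^{K-1}\frac{f(x)^k}{k!}\,e^{-(2m)^df(x)}
\int_{Q^k}g(\{y_1,\dots,y_k\})\,dy=E[g(\Po_{f(x)})].
\]
By exchangeability and bounded convergence,
\begin{equation}\label{mean}
E[A_n(g)]=E[g(\Y_{n,1})]\to\nu(g).
\end{equation}

Next we bound the effect of one point. For finite $\X$ let
$G(\X):=\sum_{x\in\X}g((\X\setminus\{x\})-x)$, and insert a new point
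$z$. The term of $x\in\X$ can change only if $x\in z+Q$ and
$\card(\X\cap(x+Q))\le K$. Cover $z+Q$ by $2^d$ axis-parallel cubes of
side $m$. If one of these contains such an $x$, then it lies inside
$x+Q$ and so holds at most $K$ points of $\X$. Thus at most $2^dK$
terms change, and one term is added. It follows that moving one point
changes $G$ by at most $c:=2t(2^dK+1)$.

Concentration now follows in the standard way. Let
$T:=nA_n(g)=G(n^{1/d}\X_n)$, and let $T_i$ be its value when $X_i$ is
replaced by an independent copy. Then $T-E[T]$ is the sum of the
martingale differences $D_i:=E[T-T_i\mid X_1,\dots,X_i]$, and
$|D_i|\le c$ almost surely. For real $s$, convexity gives
$E[e^{sD_i}\mid X_1,\dots,X_{i-1}]\le\cosh(sc)\le e^{s^2c^2/2}$, so
$E[e^{s(T-E[T])}]\le e^{ns^2c^2/2}$. For $\eps>0$, Markov's inequality
with $s=\pm\eps/c^2$ yields
\[
P\big[\,|A_n(g)-E[A_n(g)]|>\eps\,\big]\le2e^{-n\eps^2/(2c^2)}.
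\]
The Borel--Cantelli lemma and (\ref{mean}) finish the proof. \qed

\bigskip
{\em Proof of Theorem \ref{thstrong}.} Fix $m,K\in\N$, and let
$J(\cS)$ be the indicator that $\card(\cS\cap[-m,m]^d)<K$.
Lemma~\ref{lem} applies to both
\[
g(\cS):=J(\cS)\,\big(\underline\xi(\cS;m)\wedge t\big)
\quad\mbox{and}\quad
h(\cS):=J(\cS)\,\big(t-(\overline\xi(\cS;m)\wedge t)\big).
\]
We claim that for $n>K$ and $i\le n$, almost surely
\begin{equation}\label{sand}
g(\Y_{n,i})\le\xi(\Y_{n,i})\wedge t\le t-h(\Y_{n,i}).
\end{equation}
This is trivial when $J(\Y_{n,i})=0$. When $J(\Y_{n,i})=1$, at least
one of the $n-1$ points of $\Y_{n,i}$ lies outside $B(\0;m)$. Now
$\underline\xi(\cS;m)\le\xi(\cS)\le\overline\xi(\cS;m)$ for
Lebesgue-almost every $\cS=\{y_1,\dots,y_{n-1}\}$ with a point outside
that ball. Indeed, fix which $y_j$ lie in the ball, and their
positions; the inequalities then hold for almost all positions of the
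others by the definition of the envelopes, and Fubini's theorem
applies. The points of $\Y_{n,i}$ have a joint density, so
(\ref{sand}) follows.

Average (\ref{sand}) over $i$ and apply Lemma~\ref{lem}. Almost
surely, for all $m$ and $K$ simultaneously,
\[
\nu(g)\le\liminf_{n\to\infty}A_n(\xi\wedge t)
\le\limsup_{n\to\infty}A_n(\xi\wedge t)\le t-\nu(h).
\]
As $K\to\infty$ we have $J\uparrow1$ by local finiteness, so the outer
terms tend to $\nu(\underline\xi(\cdot\,;m)\wedge t)$ and
$\nu(\overline\xi(\cdot\,;m)\wedge t)$. As $m\to\infty$, both of these
tend to $\nu(\xi_\infty\wedge t)=\mu_t$, by (\ref{stab}) and bounded
convergence. \qed

\bigskip
{\em Proof of Theorem \ref{thweak}.} By Theorem~\ref{thstrong} and
bounded convergence, $A_n(\xi\wedge t)\to\mu_t$ in $L^q$. In
particular $\mu_t=\lim_nE[\xi_{n,1}\wedge t]\le M^{1/p}$, so by
monotone convergence $\mu_t\uparrow\mu<\infty$ as $t\to\infty$.
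Minkowski's inequality, exchangeability and (\ref{mom}) give
\[
\|A_n(\xi)-A_n(\xi\wedge t)\|_q
\le\|\xi_{n,1}\mathbf{1}\{\xi_{n,1}>t\}\|_q\le(Mt^{q-p})^{1/q}.
\]
Hence
\[
\limsup_{n\to\infty}\|A_n(\xi)-\mu\|_q\le(Mt^{q-p})^{1/q}+\mu-\mu_t,
\]
and the right side tends to zero as $t\to\infty$. \qed

\bigskip
{\em Marked points.} For Remark (b), let $\Y_{n,i}$ record the marks
of its points and the mark of $X_i$, and let $\nu$ include the marks
of the Poisson points and of the origin. Three steps need a word. To
obtain (\ref{mean}), apply the unmarked calculation to the average of
$g$ over all the marks. In defining $T_i$, resample $X_i$ together
with its mark; the bound $c$ is unchanged. For (\ref{sand}), note that
the positions and marks have a joint density with respect to the
product of Lebesgue measure and the mark distributions. The rest of
the argument is identical.

\begin{thebibliography}{9}

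\bibitem{AS} D. Aldous and J. M. Steele (1992). Asymptotics for
Euclidean minimal spanning trees on random points. {\em Probab.
Theory Related Fields} {\bf 92}, 247--258.

\bibitem{GTT} A. Goel, K. D. Trinh and K. Tsunoda (2018). Strong law
of large numbers for Betti numbers in the thermodynamic regime.
arXiv:1805.05032.

\bibitem{Kh} M. Kharouf (2026). Limiting empirical spectral measure of
the normalized Laplacian in preferential attachment graphs.
arXiv:2603.04076.

\bibitem{McD} C. McDiarmid (1989). On the method of bounded
differences. In {\em Surveys in Combinatorics, 1989}, Cambridge
University Press, 148--188.

\bibitem{Pbk} M. D. Penrose (2003). {\em Random Geometric Graphs}.
Oxford University Press.

\bibitem{P07} M. D. Penrose (2007). Laws of large numbers in
stochastic geometry with statistical applications. {\em Bernoulli}
{\bf 13}, 1124--1150. arXiv:0711.4486.

\bibitem{PY} M. D. Penrose and J. E. Yukich (2001). Weak laws in
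geometric probability. arXiv:math/0107149. Published as: Weak laws of
large numbers in geometric probability, {\em Ann. Appl. Probab.}
{\bf 13} (2003), 277--303.

\bibitem{Y} J. E. Yukich (2013). Limit theorems in discrete stochastic
geometry. Chapter 8 of {\em Stochastic Geometry, Spatial Statistics
and Random Fields}, Lecture Notes in Mathematics {\bf 2068}, Springer.

\end{thebibliography}

\end{document}
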